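# A short proof of the Codogni–Tasin–Viviani slope inequalities, with sharper constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We deduce the higher-dimensional slope inequalities of Codogni, Tasin and Viviani from Xiao's computation for fibred surfaces and one elementary identity between intersection products. No higher-dimensional Noether or Castelnuovo inequality is needed, and the direct image need not be nef. The constants $2d/(d+n)$ and $4d/(d+2n)$ improve to $2d/(d+1)$ and $4d/(d+2)$, which are optimal in every relative dimension $n$.

## 1. Introduction

We work over an algebraically closed field of characteristic zero. Let $f\colon X\to T$ be a fibration from a normal irreducible projective variety of dimension $n+1\ge 2$ onto a smooth projective curve, with general fibre $F$. Let $L$ be a $\mathbb Q$-Cartier $\mathbb Q$-divisor on $X$. The sheaf, sections and rational map of a $\mathbb Q$-divisor are those of its round-down. Put
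$$\mathcal E=f_*\mathcal O_X(L),\qquad r=\operatorname{rk}\mathcal E=h^0(F,L_F).$$

Write $\deg^+\mathcal E$ for the largest degree of a subsheaf of $\mathcal E$. It is the sum of the positive Harder–Narasimhan slopes, counted with multiplicity. Thus $\deg^+\mathcal E\ge\deg\mathcal E$, with equality when $\mathcal E$ is nef.

If $\phi_{L_F}$ is generically finite, let $d$ be its degree times the degree of its image. So $d=L_F^n$ when $L_F$ is Cartier and globally generated. For an integer $q\ge1$ put
$$\varepsilon_q=\begin{cases}2&\text{if } n\ge2 \text{ and }\kappa(F)\ge0,\text{ or if } n=1\text{ and }\lfloor qL_F\rfloor\text{ is special},\\ 1&\text{otherwise,}\end{cases}$$
and let $\varepsilon=\varepsilon_1$. Here $\kappa$ is the Kodaira dimension of a smooth model.

**Theorem 1.** *Assume that $L$ is nef. Then $L^{n+1}\ge\sigma\deg^+\mathcal E$ in each of the following cases.*

**(a)** *The map $\phi_{L_F}$ is generically finite, and*
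$$\sigma=\frac{2\varepsilon d}{d+\varepsilon}.\qquad\text{Moreover}\quad \sigma\ge2\varepsilon\,\frac{r-n}{r-n+1}.$$

**(b)** *We have $n\ge2$, the map $\phi_{L_F}$ is birational, $F$ has canonical singularities, and $K_F-sL_F$ is pseudo-effective for an integer $s\ge0$. With $c=n+s$,*
$$\sigma=\frac{2cd}{d+3c}.\qquad\text{Moreover}\quad\sigma\ge2c\,\frac{r-n-1}{r-n+2}.$$

**(c)** *The map $\phi_{qL_F}$ is generically finite and $\sigma=\varepsilon_q/q^n$; or $qL_F$ is Cartier and big and $\sigma=1/q^n$.*

### Previous results

For $n=1$ and $L=K_{X/T}$, part (a) is the inequality of Xiao [Xia] and Cornalba–Harris [CH]. Ohno [Ohn], Konno [Kon] and Barja [Bar] extended Xiao's method to higher dimension. For the relative canonical divisor of a terminal threefold, [Ohn] and Hu–Zhang [HZ1] give bounds that do not require generic finiteness.

In the present generality, the best results and the only proof I know are those of Codogni, Tasin and Viviani [CTV]. Their main inequalities are Theorems E and F. From these they derive Theorems A–D on KSB-stable and K-stable families; see [CPT] for further applications.

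They assume that both $L$ and $\mathcal E$ are nef. Under this assumption, their Theorem F is (c). Their Theorem E follows from (a) and (b):

| | Constant in [CTV] | Constant here |
|---|---|---|
| E(1) | $2\varepsilon(r-n)/r$ | $2\varepsilon(r-n)/(r-n+1)$ |
| E(2) | $2\varepsilon d/(d+\varepsilon n)$ | $2\varepsilon d/(d+\varepsilon)$ |
| E(3) | $2c(r-n-2)/r$ | $2c(r-n-1)/(r-n+2)$ |
| E(4) | $2cd/(d+c(n+2))$ | $2cd/(d+3c)$ |

### What is new

The proof in [CTV] establishes and uses three Noether-type and two Castelnuovo-type propositions on mixed intersection numbers. It feeds them into a doubly indexed generalisation of Xiao's lemma, in three separate computations.

Here there is one computation. Let $e=\dim\phi_{L_F}(F)$. We first intersect with the nef classes attached to the $e-1$ *smallest* slopes of $\mathcal E$. On the fibre this loses no degree (Lemma 2), so each of those slopes is collected with full weight. What remains is Xiao's two-dimensional problem, for which the classical theorems of Clifford and Castelnuovo on curves suffice.

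Sections 2–4 prove Theorem 1, and Section 5 deduces Theorems A–D of [CTV]. Section 6 shows that (a) is optimal. In particular Theorem E is not sharp for $n\ge2$, a question left open in [CTV]. No result of [CTV] is used.

Several ideas are borrowed. The nef classes of Section 2, and telescoping with their products, are standard in Xiao's method. Discarding negative slopes appears in [HZ2, §5] and, for $n=1$, in [BA]; it is also suggested in a remark in [CTV]. The case division in the proof of (b) follows [CTV]. Our first step is analogous to the lower bound for Chow weights in [EF].

## 2. Xiao's nef classes

Write $A\succeq B$ if $A-B$ is numerically equivalent to an effective $\mathbb Q$-divisor. We constantly use that this relation gives an inequality of numbers after intersecting with a product of nef classes.

We may assume $r\ge1$. Let $\lambda_1\ge\dots\ge\lambda_r$ be the Harder–Narasimhan slopes of $\mathcal E$, *repeated with multiplicity*. Put $\mu_i=\max(\lambda_i,0)$, so that $\deg^+\mathcal E=\sum\mu_i$. Let $\mathcal E_i$ be the term of the filtration whose smallest slope is $\lambda_i$. Then $\operatorname{rk}\mathcal E_i\ge i$ and $\mathcal E_r=\mathcal E$.

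Local sections of $\mathcal E$ are rational functions $u$ with $\operatorname{div}u+L\ge0$. So $\mathcal E$ is unchanged if we replace $X$ by a resolution and $L$ by its pull-back. The hypotheses of Theorem 1 are also preserved; in (b) this uses that $F$ is canonical. We may therefore assume that $X$ is smooth and that each $\mathcal E_i$ generates an invertible subsheaf $\mathcal O_X(M_i)\subset\mathcal O_X(L)$. Then
$$M_1\le\dots\le M_r\le L.$$

By the theorem of Hartshorne and Miyaoka [Laz, §6.4], a bundle on $T$ with smallest slope $\lambda$ becomes nef after a $\mathbb Q$-twist of degree $-\lambda$. Since $\mathcal O_X(M_i)$ is a quotient of $f^*\mathcal E_i$, the class $M_i-\lambda_iF$ is nef. Define
$$N_i=\begin{cases}M_i-\lambda_iF&\text{if }\lambda_i\ge0,\\ L&\text{if }\lambda_i<0,\end{cases}\qquad P_i=M_i|_F,\qquad P=P_r.$$
All these classes are nef, $P_i\le P\le L_F$, and
$$L-N_i\succeq\mu_iF,\qquad N_j-N_i\succeq(\mu_i-\mu_j)F\quad(i\le j),\qquad N_i|_F\succeq P_i.\tag{1}$$

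The fibre of $\mathcal E_i$ at the general point $f(F)$ is a subspace $V_i\subset V=H^0(F,L_F)$ of dimension at least $i$. It generates $\mathcal O_F(P_i)$. In particular $\phi=\phi_{L_F}\colon F\to\mathbb P^{r-1}$ is a morphism, and $P$ is the pull-back of the hyperplane class. Put $e=\dim\phi(F)$.

## 3. The main estimate

**Lemma 2.** *For $0\le j<r$ we have $P^j\cdot P_{r-j}\equiv P^{j+1}$. Hence, by induction,*
$$P_rP_{r-1}\cdots P_{r-j+1}\equiv P^j.$$

*Proof.* The elements of $V_{r-j}$, viewed as sections of $\mathcal O_F(P)$, vanish on the effective divisor $P-P_{r-j}$. So $\phi$ maps this divisor into a linear space of dimension at most $j-1$. The intersection of $j$ general hyperplanes misses that space. Thus $P^j\cdot(P-P_{r-j})\equiv0$. ∎

When $e\ge1$, put
$$k=r-e+1\ge2,\qquad d_i=L_F^{n-e}P^{e-1}P_i,\qquad d=L_F^{n-e}P^e.$$
For $e=n$ this is the number $d$ of the introduction. We have $0\le d_i\le d$, and Lemma 2 gives $d_k=d$.

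**Proposition 3.** *Let $e\ge1$. Suppose that $c>0$ and $b\ge1$ satisfy $d_i\ge c(i-b)$ for $1\le i\le k$. Then*
$$L^{n+1}\ge\frac{2cd}{d+(2b-1)c}\,\deg^+\mathcal E.$$

*Proof. Step 1: the smallest $e-1$ slopes.* Put $\Omega_j=N_rN_{r-1}\cdots N_{r-j+1}$, with $\Omega_0=1$. For $0\le j\le e-2$, the relations (1) and Lemma 2 give
$$L^{n+1-j}\Omega_j-L^{n-j}\Omega_{j+1}=L^{n-j}\Omega_j\,(L-N_{r-j})\ge\mu_{r-j}\,L_F^{n-j}P^j\ge\mu_{r-j}\,d.$$
Set $\Omega=L^{n-e}\Omega_{e-1}$, a product of $n-1$ nef classes, and $h=L^2\Omega$. Summing over $j$ yields
$$L^{n+1}\ge h+d(\mu_{k+1}+\dots+\mu_r).\tag{2}$$

*Step 2: Xiao's argument, with $\Omega$ in place of the surface.* By (1) and Lemma 2 we have $N_iF\Omega\ge d_i$ and $LF\Omega\ge d$. Factoring differences of squares and using (1), we get
$$(L^2-N_k^2)\Omega\ge2d\mu_k,\qquad (N_j^2-N_i^2)\Omega\ge(d_i+d_j)(\mu_i-\mu_j)\quad(i\le j).$$
Also $N_1^2\Omega\ge0$. Passing from $N_k$ to $N_1$ in a single step gives
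$$h\ge 2d\mu_k+d(\mu_1-\mu_k)=d(\mu_1+\mu_k).\tag{3}$$
Put $S=\mu_1+\dots+\mu_k$. Passing through every index instead gives
$$\begin{aligned}h&\ge2c(k-b)\mu_k+c\sum_{i=1}^{k-1}(2i+1-2b)(\mu_i-\mu_{i+1})\\&=c\bigl(2S-(2b-1)\mu_1-\mu_k\bigr)\\&\ge2cS-(2b-1)c\,(\mu_1+\mu_k).\end{aligned}\tag{4}$$
Adding $(2b-1)c$ times (3) to $d$ times (4), we obtain $h\ge\sigma S$, where $\sigma=2cd/(d+(2b-1)c)$.

Finally $d=d_k\ge c(2-b)$, so $d+(2b-1)c\ge2c$ and $\sigma\le d$. Now (2) gives $L^{n+1}\ge\sigma(\mu_1+\dots+\mu_r)$. ∎

## 4. Proof of Theorem 1

### The $d_i$ are degrees on a curve

Suppose $e\ge1$. Let $W\subset V$ be a general subspace of dimension $e-1$. Let $\Lambda\cong\mathbb P^{k-1}$ be its zero locus in $\mathbb P^{r-1}$, and put $Z=\phi^{-1}(\Lambda)$. By Bertini's theorems, $Z$ is smooth and irreducible, of class $P^{e-1}$.

A general hyperplane section of a nondegenerate irreducible variety of dimension at least two is irreducible and spans the hyperplane [Har, Proposition 18.10]. So the curve $\phi(Z)$ spans $\Lambda$. In other words, restriction of $V$ to $Z$ has kernel exactly $W$. As $W$ is general, the image of $V_i$ has dimension $\min(\dim V_i,k)$, which is at least $i$ for $i\le k$.

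Let $Z\to C\to\Lambda$ be the Stein factorisation, so $C$ is a smooth curve. Let $G$ be a general fibre of $Z\to C$. It is a connected component of a general fibre of $\phi$. Put $a=L_F^{n-e}\cdot G$.

The linear forms in $V_i$ generate a line bundle $A_i\subset\mathcal O_C(1)$. Its pull-back to $Z$ is the sheaf generated by $V_i$ there, namely $\mathcal O_Z(P_i)$. Therefore
$$d_i=a\deg A_i,\qquad h^0(C,A_i)\ge i\qquad(1\le i\le k).\tag{5}$$
In particular $d_i\ge a(i-1)$. If $e=n$, then $Z=C$ and $a=1$, and adjunction gives
$$2g(C)-2=K_F\cdot P^{n-1}+(n-1)d.\tag{6}$$

### Proof of (a)

Here $e=n$. We claim that $d_i\ge\varepsilon(i-1)$ for $i\le k$. For $\varepsilon=1$ this was just shown.

If $\varepsilon=2$, then $d_i\le d\le2g(C)-2$. This follows from (6) when $n\ge2$, and from $P\le\lfloor L_F\rfloor$ when $n=1$. In this range of degrees, Clifford's theorem and Riemann–Roch give $\deg A_i\ge2(h^0(A_i)-1)$. The claim follows from (5).

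Apply Proposition 3 with $(c,b)=(\varepsilon,1)$. The lower bound for $\sigma$ follows from $d=d_k\ge\varepsilon(r-n)$. ∎

### Proof of (c)

If $e=n$, part (a) gives a constant at least $\varepsilon_1$, and $\varepsilon_1\ge\varepsilon_q$. The last inequality needs comment only for $n=1$. There we may take $L_F$ effective, so $\lfloor L_F\rfloor\le\lfloor qL_F\rfloor$, and the first divisor is special if the second is.

Let $e<n$. Then
$$L^{n+1}\ge a\deg^+\mathcal E.$$
For $e\ge1$ this is trivial if $a=0$. Otherwise it follows from Proposition 3 with $(c,b)=(a,1)$, since $d\ge a$. For $e=0$ we set $G=F$ and $a=L_F^n$. Then $r=1$, and $L^{n+1}\ge L^n(L-N_1)\ge a\mu_1$.

It remains to bound $q^{n-e}a=(qL_F)^{n-e}\cdot G$. Note that $G$ passes through a general point of $F$.

If $qL_F$ is Cartier and big, its restriction to $G$ is Cartier, nef and big. So $q^{n-e}a\ge1$.

If $\phi_{qL_F}$ is generically finite, so is its restriction $\rho$ to $G$. Resolve $\rho$ and compare the nef divisor $qL_F|_G$ with the pull-back of a hyperplane. This gives
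$$q^{n-e}a\ge\deg\rho\cdot\deg\overline{\rho(G)}\ge1.$$
The middle term equals $1$ only if $G$ is rational. If $\varepsilon_q=2$, then $\kappa(F)\ge0$; for $n=1$ this holds because $F$ carries an effective special divisor. As $K_G=K_F|_G$, we get $\kappa(G)\ge0$, so $G$ is not rational. Thus $q^{n-e}a\ge\varepsilon_q$. ∎

### Proof of (b)

We show that $d_i\ge c(i-2)$ for $i\le k$. Proposition 3 with $b=2$ then gives the inequality, and $d=d_k\ge c(r-n-1)$ gives the lower bound for $\sigma$.

We may assume $i\ge3$. Let $\phi_i$ be the morphism on $F$ defined by $V_i$. Note that $K_F-sP$ is pseudo-effective.

*Case 1: $\dim\phi_i(F)\ge2$.* Then $\phi_i|_C$ is birational onto its image. To see this, choose a general pair $x\in C$ by first choosing $x\in F$ general, and then $\Lambda$ general through $\phi(x)$. The fibre $\Phi$ of $\phi_i$ through $x$ has dimension at most $n-2$, and $\Lambda$ has codimension $n-1$. So $\Lambda$ meets $\phi(\Phi)$ only at $\phi(x)$. Since $\phi$ is birational, $C\cap\Phi=\{x\}$.

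The curve $\phi_i(C)$ thus has degree $d_i$ and spans a space of dimension at least $i-1$. Castelnuovo's bound [ACGH, III.2] gives
$$g(C)\le\sum_{j\ge1}\max\{0,\;d_i-1-j(i-2)\}.$$
If $d_i\le c(i-2)$, the right side is at most $\sum_{j=1}^c d_i(1-j/c)=(c-1)d_i/2$. But (6) gives $2g(C)-2\ge(c-1)d\ge(c-1)d_i$, a contradiction.

*Case 2: $\phi_i(F)$ is a curve.* Its degree is at least $i-1$. So $P_i\equiv tR$, where $t\ge i-1$ and $R$ is a component of a general fibre of $\phi_i$. The divisor $R$ is nef and $R|_R\equiv0$.

Cut $R$ with $n-2$ general members of $|P|$. This gives a smooth irreducible curve $B$, which $\phi$ maps birationally onto a curve of degree $\beta=P^{n-1}R$. Projection to a plane and adjunction give
$$\beta(\beta-3)\ge2g(B)-2=(K_F+(n-2)P)\,P^{n-2}R\ge(c-2)\beta.$$
Hence $\beta\ge c+1$, and $d_i=t\beta\ge c(i-2)$. ∎

## 5. Stable families

This section uses the same external positivity and boundedness theorems as [CTV], except that we need only the nefness of the divisor.

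Let $f\colon(X,\Delta)\to T$ be a KSB-stable family of relative dimension $n$. In particular $X$ is deminormal, possibly reducible, the fibres are slc pairs, and $D=K_{X/T}+\Delta$ is $\mathbb Q$-Cartier and $f$-ample. Put $\mathcal H_m=f_*\mathcal O_X(mD)$. We quote two results.

* **Fujino** [Fuj, Theorem 1.11]. If $lD$ is Cartier and $f$-generated, with $l\ge1$, then $\mathcal H_l$ is nef. Since $\mathcal O_X(lD)$ is then a quotient of $f^*\mathcal H_l$, the divisor $D$ is nef.
* **Hacon–McKernan–Xu** [HMX, Theorem 1.3]. For $n\ge1$ and a DCC set $J\subset[0,1]$ there is an integer $q(n,J)>0$ with the following property. If $(Y,\Gamma)$ is an $n$-dimensional projective lc pair with coefficients in $J$ and $K_Y+\Gamma$ is big, then $q(n,J)(K_Y+\Gamma)$ defines a birational map.

**Corollary 4** (containing Theorems A and B of [CTV]). *Let $m,q\ge1$ be integers.*

1. *If the coefficients of $\Delta$ lie in a DCC set $I\subset[0,1]$, then*
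$$D^{n+1}\ge q(n,I\cup\{1\})^{-n}\deg\mathcal H_1.$$
2. *Suppose that $mD_F$ is Cartier and globally generated, and that $D_F$ has volume at least $w>0$ on each component of the normalisation of $F$. Then*
$$(mD)^{n+1}\ge\frac{2wm^n}{wm^n+1}\deg\mathcal H_m.$$
3. *If $mqD_F$ is Cartier or defines a generically finite map, then*
$$(mD)^{n+1}\ge q^{-n}\deg\mathcal H_m.$$

*Proof.* Choose a finite cover $\tau\colon T'\to T$ by a smooth curve, such that the components of the generic fibre of $X\times_TT'$ are geometrically irreducible. Let $f_j\colon X_j\to T'$ be the normalised components of $X\times_TT'$. These are fibrations, and their general fibres $F_j$ are the components of the normalisation of $F$. The pull-back $L_j$ of $mD$ to $X_j$ is nef, and it is big on $F_j$.

Flat base change and pull-back of sections embed $\tau^*\mathcal H_m$ in $\bigoplus_j f_{j*}\mathcal O_{X_j}(L_j)$. Since $\deg^+$ is additive on direct sums,
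$$\deg\tau\cdot\deg\mathcal H_m\le\sum_j\deg^+f_{j*}\mathcal O_{X_j}(L_j),\qquad \deg\tau\cdot(mD)^{n+1}=\sum_jL_j^{n+1}.$$
So it suffices to apply Theorem 1 to each $L_j$.

Being Cartier, being globally generated, and defining a generically finite map all pass from $F$ to $F_j$. Hence (a) gives statement 2 and (c) gives statement 3.

For statement 1, take $m=1$. Then $L_j|_{F_j}\sim K_{F_j}+\Gamma_j$, where $\Gamma_j$ is the conductor plus the transform of $\Delta_F$. The pair $(F_j,\Gamma_j)$ is lc with coefficients in $I\cup\{1\}$. Apply (c) with $q=q(n,I\cup\{1\})$. ∎

The same proof works if only the general fibre is slc, provided $D$ is $f$-semiample and big on each component of $F$. Fujino's theorem holds in that generality.

**The ample cone (Theorem C of [CTV]).** Let $\mathcal M_{n,v}$ be the moduli stack of stable varieties of dimension $n$ and volume $v$. On a curve $T\to\mathcal M_{n,v}$, the CM class $\lambda_{CM}$ has degree $K_{X/T}^{n+1}$. The $m$-th determinant class $\lambda^{(m)}$ has degree $\deg\mathcal H_m$, since these sheaves commute with base change [Kol].

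Suppose that all the parametrised varieties satisfy the hypothesis of statement 2, or that of statement 3, and let $\sigma$ be the corresponding constant. Then $\lambda_{CM}-\sigma m^{-n-1}\lambda^{(m)}$ is nef. As $\lambda_{CM}$ is ample [PX], the class $\lambda_{CM}-t\lambda^{(m)}$ is ample for rational $0\le t<\sigma m^{-n-1}$.

**K-stable families (Theorem D of [CTV]).** Let $(X,\Delta)\to T$ be a fibration from a normal projective pair, with $-K_{X/T}-\Delta$ relatively ample of fibre volume $v$. Suppose that some geometric fibre has stability threshold $\delta>1$. Put $\lambda_{CM}=-f_*(-K_{X/T}-\Delta)^{n+1}$ and
$$H_\gamma=-K_{X/T}-\Delta+\frac{\gamma\,\delta}{(\delta-1)v(n+1)}f^*\lambda_{CM}.$$
By [CP, Theorems 1.8 and 1.20], $\deg\lambda_{CM}\ge0$, and $H_1$ is nef when $\delta$ is replaced by the threshold of a very general geometric fibre. That threshold is at least $\delta$, by lower semicontinuity [BL]. Hence $H_\gamma$ is nef for every rational $\gamma\ge1$.

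Let $q\ge1$ be such that $L=qH_\gamma$ is Cartier. Theorem 1 gives $L^{n+1}\ge\sigma\deg f_*\mathcal O_X(L)$ with:

* $\sigma=1$ in all cases;
* $\sigma=2(r-n)/(r-n+1)$ if $\phi_{L_F}$ is generically finite;
* $\sigma=2q^nv/(q^nv+1)$ if $L_F$ is globally generated.

This contains Theorem D, without its hypothesis $q\ge1/(\gamma-1)$.

## 6. Part (a) is optimal

The following families of scrolls are among the examples of [CTV]. Fix $n,t\ge1$ and let $T=\mathbb P^1$. Put $A=\mathcal O(t,1)$ on $\mathbb P^1\times T$. Let
$$X=\mathbb P\bigl(A\oplus\mathcal O^{\oplus(n-1)}\bigr),$$
with tautological divisor $L$. Then $L$ is globally generated, and
$$L^{n+1}=A^2=2t,\qquad\mathcal E=\mathcal O_T(1)^{\oplus(t+1)}\oplus\mathcal O_T^{\oplus(n-1)},\qquad d=t=r-n.$$
So $L^{n+1}/\deg\mathcal E=2t/(t+1)$, and equality holds throughout (a) with $\varepsilon=1$.

Now pull $L$ back to a double cover of $X$ branched along a smooth member of $|2H|$, with $H$ sufficiently ample. The bundle $\mathcal E$ is unchanged, both $L^{n+1}$ and $d$ double, and $\varepsilon=2$. The ratio becomes $4t/(t+1)=4d/(d+2)$, so equality again holds throughout (a). I do not claim that (b) is optimal.
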